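\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\ave}{ave}

\title{LASSO prediction for ARMA processes\\ with roots near the unit circle}
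\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a LASSO-type predictor for stationary Gaussian ARMA processes of order $d$, built in the harmonic domain from one trajectory of length $n$. It is computed in time polynomial in $n$, whatever the order. Its relative excess prediction error is $d/n$ times a power of $\log(n\kappa)$, where $\kappa$ bounds the variance from above and $1/\kappa$ bounds the spectral density from below. This is optimal up to the logarithmic factor. The roots may be complex, repeated and arbitrarily close to the unit circle. As a consequence, the Kalman filter of every stationary single-output linear system can be learned efficiently with polylogarithmic regret, with no dependence on the memory of the filter.
\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Autoregressive moving average (ARMA) processes are a basic model of time series analysis (see \cite{BD}). A stationary Gaussian ARMA process $\{y_t:t\in\mathbb Z\}$ of order $d$ satisfies
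\begin{equation}\label{eq:arma}
\prod_{j=1}^d(1-\alpha_jB)\,y_t=\prod_{j=1}^d(1-\beta_jB)\,\varepsilon_t ,
\end{equation}
where $B$ is the backshift operator, the innovations $\varepsilon_t$ are independent with law $N(0,\sigma^2)$, $\abs{\alpha_j}<1$ and $\abs{\beta_j}\le1$. The scalar output of a stationary Gaussian linear system with a $d$-dimensional hidden state has this form. In that language, the $\beta_j$ are the closed-loop eigenvalues of the Kalman filter, and $(1-\max_j\abs{\beta_j})^{-1}$ is its memory.

We study how to predict $y_t$ from its past when the parameters are unknown. For a fixed invertible model the asymptotic picture is classical: the excess squared error accumulated up to time $T$, called the regret, grows like $d\,\sigma^2\log T$ (see \cite{Ris,Ger}). These results are not uniform in the parameters. Moreover, the likelihood is not concave, and a search over a net of models takes time exponential in $d$.

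Efficient methods with finite-sample guarantees fall into two groups. The first fits a long autoregression (see, among others, \cite{AHMS,Koz,Ghai,TP}). This gives polylogarithmic regret against the Kalman filter \cite{Ghai,TP}, but the bounds grow polynomially with the memory. Some loss of this kind is built into the method. For $y_t=\varepsilon_t-\varepsilon_{t-1}$, the best predictor with $p$ lags has relative excess error $1/(p+1)$, and the usual cost $p/n$ of fitting it leads to the rate $n^{-1/2}$.

The second group relies on spectral filtering \cite{HSZ}. Rashidinejad, Jiao and Russell \cite{RJR} used it to remove the dependence on the memory, under the assumption that the closed-loop matrix is diagonalizable with \emph{real} eigenvalues. Their bounds on Kolmogorov widths also show that a small fixed dictionary of filters cannot approximate all Kalman filters once the eigenvalues are complex. Later works enlarge the class of systems by preconditioning \cite{MH}, or by adding finite-memory and autoregressive terms \cite{RAH}, still with a dictionary chosen in advance. Lee \cite{Lee} obtained rates governed by the order rather than the memory in a different problem, where the system is driven by an observed white-noise input.

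To our knowledge, the following question has remained open.
\begin{quote}
Is there a predictor, computable in time polynomial in $d$ and $T$, whose regret is polynomial in $d$ and $\log T$ wherever the $\beta_j$ lie in the unit disk?
\end{quote}
The missing case is a natural one. If a few slowly changing cycles of unknown frequencies are observed in white noise, then the $\beta_j$ are complex and close to the unit circle. We answer the question in the affirmative for scalar stationary Gaussian processes.

Our method has parallels with the work of Caponera, Durastanti and Vidotto \cite{CDV} on spherical autoregressions. They use the symmetry of the model to split it into independent harmonic components. To each component they attach a band-limited version of the stability measure of Basu and Michailidis \cite{BM}, and they select the relevant components by a LASSO procedure that separates in the harmonic domain. We follow them in using a separable LASSO. Our setting has time translations in place of rotations, so that the components are narrow frequency bands. In \cite{CDV} the stability measure is a nuisance, and the sample size must exceed the square of the ratio between the extreme values of the spectral density. Here the logarithm of an analogous quantity, a local average of the spectral density, is the parameter that the LASSO estimates. On this scale the noise has a fixed law, and each root contributes one additive singularity, which is sparse in a multiscale basis wherever it lies.

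Several ingredients are classical. Dahlhaus \cite{Dah} used tapers to estimate spectra with roots approaching the unit circle, at nonparametric rates. Wavelet thresholding \cite{DJ} was applied to log-periodograms in \cite{Mou,Gao,WPM}. Prediction by factorizing an estimated spectrum is studied in \cite{Bha}, and our basis comes from \cite{ABCR}. What has to be added is a way to pass from the logarithmic scale to prediction, where one underestimated peak can be ruinous. We also need to control the error along the training trajectory itself, with no bound on its mixing time.

\subsection{Main results}

We write $\int\phi$ for $(2\pi)^{-1}\int_{-\pi}^{\pi}\phi(\theta)\,d\theta$. For an angle $\theta$, $\abs\theta$ is its distance from $2\pi\mathbb Z$. The letters $C,c$ denote positive absolute constants, which may change from line to line. Throughout, $\{y_t\}$ is a real, centered, stationary Gaussian process with spectral density $f$, normalized by $\Ex y_ty_s=\int e^{i(t-s)\theta}f$.

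\begin{condition}[Order]\label{c:order}
For some $d\ge1$, $\sigma^2>0$, $\abs{\alpha_j}<1$ and $\abs{\beta_j}\le1$,
\[
f(\theta)=\sigma^2\prod_{j=1}^d\frac{\abs{1-\beta_je^{i\theta}}^2}{\abs{1-\alpha_je^{i\theta}}^2}.
\]
\end{condition}

\begin{condition}[Range]\label{c:range}
For a known $\kappa\ge1$, we have $f\ge1/\kappa$ and $\int f\le\kappa$.
\end{condition}

\begin{remark}\label{r:cycles}
Condition \ref{c:range} bounds neither $\sup f$ nor the memory. For instance, take $d/2$ independent damped cycles of unit variance, observed in unit white noise. Then we may choose $\kappa=1+d/2$, however weak the damping is. Corollary \ref{cor:all} removes the lower bound on $f$.
\end{remark}

A \emph{filter} is a real polynomial $g(z)=1+g_1z+g_2z^2+\cdots$. It predicts $y_t$ by $-\sum_{j\ge1}g_jy_{t-j}$, and its relative excess error is
\[
\cE(g)=\sigma^{-2}\int\abs{g(e^{i\theta})}^2f(\theta)-1\ \ge 0 .
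\]
The following statement summarizes Theorems \ref{th:batch} and \ref{th:online}.

\begin{theorem}\label{th:summary}
Assume Conditions \ref{c:order} and \ref{c:range}. Let $T\ge2$, and let $L$ be the smallest power of two with $L\ge60\log(T\kappa)$. There are procedures that use only $T$, $\kappa$ and the data, run in polynomial time, and have the following properties.
\begin{enumerate}
\item[(i)] For $dL^6\le n\le T$, the filter $\widehat g_n$ computed from $y_1,\dots,y_n$ satisfies
\[
\Ex\,\cE(\widehat g_n)\le C\,\frac{d\,L^6}{n}.
\]
\item[(ii)] The predictions $\widehat y_t$, computed from $y_1,\dots,y_{t-1}$, satisfy
\[
\sum_{2dL^6<t\le T}\left(\Ex(y_t-\widehat y_t)^2-\sigma^2\right)\le C\,\sigma^2d\,L^8\log T .
\]
\end{enumerate}
\end{theorem}

No predictor has mean squared error below $\sigma^2$. Hence (ii) also bounds the regret against the Kalman filter that knows the model. The factor $d/n$ in (i) cannot be improved (Proposition \ref{p:lower}).

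\begin{remark}
We have not optimized the constants or the powers of $L$. Vector observations and nonstationary initial conditions, which are allowed in \cite{Ghai,TP,RJR} under their restrictions on the closed loop, are not treated here.
\end{remark}

\subsection{Plan of the paper}

Section \ref{s:setting} recalls some facts on linear prediction and defines the harmonic coefficients of a finite trajectory. Section \ref{s:lasso} constructs the estimator. Section \ref{s:main} states the deviation bounds, the sparsity property and the oracle inequalities. All proofs are in Section \ref{s:proofs}.

\section{General setting}\label{s:setting}

\subsection{Linear prediction}

By the Kolmogorov--Szeg\H{o} formula, the innovation $\varepsilon_t=y_t-\Ex[y_t\mid y_s,\ s<t]$ has variance $\sigma^2=\exp\int\log f$. It is independent of $\{y_s:s<t\}$ (see \cite{BD}). Therefore every square-integrable function $\widehat y_t$ of the past satisfies
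\begin{equation}\label{eq:pyth}
\Ex(y_t-\widehat y_t)^2-\sigma^2=\Ex(y_t-\widehat y_t-\varepsilon_t)^2 .
\end{equation}

Let $W$ be an even, strictly positive trigonometric polynomial of degree less than $n$. By the Fej\'er--Riesz theorem there is a unique filter $g_W$, of degree less than $n$ and without zeros in the closed unit disk, such that $W=\abs{g_W}^2\exp\int\log W$ on the unit circle. Put
\[
D(W)=\int\left(fW-1-\log(fW)\right),\qquad Z(W)=-\int\log(fW).
\]
Thus $D(W)\ge0$ is the Itakura--Saito divergence of $1/W$ from $f$. Since $\int fW=1+D-Z$ and $(1-Z)e^Z\le1$, we have
\begin{equation}\label{eq:DtoE}
\cE(g_W)=e^{Z(W)}\int fW-1\le e^{Z(W)}D(W).
\end{equation}
Our task is to construct a $W$ for which $D(W)$ is small and $Z(W)$ is bounded above.

\subsection{Harmonic coefficients of a finite trajectory}

From now on we fix $n$ and a power of two $L$ such that
\begin{equation}\label{eq:standing}
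L\ge60\log(n\kappa),\qquad n\ge48L^2 .
\end{equation}
In particular $L\ge64$. Let $m=\lfloor n/L\rfloor$, let $N$ be the largest power of two with $N\le m/12$, and set $\Delta=\pi/(N+2)$. Then
\[
L\le N,\qquad \frac n{48L}<N\le\frac n{12L},\qquad \frac\Delta2\ge\frac{e\pi}m .
\]

Let $(h_0,\dots,h_{n-1})$ be the coefficient vector of $(1+z+\dots+z^{m-1})^L$, padded with zeros and scaled to unit Euclidean norm. Put $H(\theta)=\sum_th_te^{-it\theta}$ and $K=\abs H^2$. Then $K$ is an even trigonometric polynomial of degree less than $n$, with $\int K=1$ and $0\le K\le n$. Before scaling, the coefficients sum to $m^L$, so their norm is at least $m^L/\sqrt n$. Since $\abs{1+\dots+e^{i(m-1)\theta}}\le\pi/\abs\theta$, we obtain
\begin{equation}\label{eq:taper}
\abs{H(\theta)}\le\sqrt n\,e^{-L}\qquad\text{for }\abs\theta\ge\Delta/2 .
\end{equation}

The harmonic coefficient at frequency $\theta$ and its variance are
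\[
Y(\theta)=\sum_{t=0}^{n-1}h_t\,y_{t+1}e^{-it\theta},\qquad F(\theta)=\Ex\abs{Y(\theta)}^2=\int K(\theta-\cdot)f .
\]
The even function $F$ is our band-limited stability measure. Under Condition \ref{c:range},
\begin{equation}\label{eq:Frange}
1/\kappa\le F\le n\kappa .
\end{equation}

Let $S=24L$, and let $\Theta$ be the grid of multiples of $\Delta/S$ on the circle. We write $\ave$ for the average over $\theta\in\Theta$. The grid has $2(N+2)S\ge n$ points, so
\begin{equation}\label{eq:unity}
\ave K(\omega-\theta)=1\qquad\text{for every }\omega .
\end{equation}
The points of $\Theta$ in $[\Delta,\pi-\Delta)$ form $S$ subgrids
\[
\theta_k=(k+s/S)\Delta,\quad k=1,\dots,N,\qquad s=0,\dots,S-1 .
\]
Each subgrid is processed separately, and we drop $s$ from the notation. On a subgrid we set
\[
\mu_k=\log F(\theta_k),\qquad E_k=\frac{\abs{Y(\theta_k)}^2}{F(\theta_k)},\qquad \zeta_k=\log E_k+\gamma ,
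\]
where $\gamma$ is Euler's constant. The observable vector $z_k=\log\abs{Y(\theta_k)}^2+\gamma$ then satisfies $z=\mu+\zeta$.

\section{LASSO estimation in the harmonic domain}\label{s:lasso}

\subsection{A multiscale basis}

A \emph{block} is a dyadic interval $I\subset\{1,\dots,N\}$ with $\abs I\ge L$. It is a \emph{leaf} if $\abs I=L$. Let $\cP_I\subset\R^N$ be the space of vectors that vanish outside $I$ and agree on $I$ with a polynomial in $k$ of degree less than $L$. If $I$ is not a leaf and has halves $I',I''$, let $\cW_I$ be the orthogonal complement of $\cP_I$ in $\cP_{I'}\oplus\cP_{I''}$. All these spaces have dimension $L$. For a leaf, $\cP_I$ contains every vector supported on $I$. Hence we have the orthogonal decomposition
\[
\R^N=\cP_{\{1,\dots,N\}}\oplus\bigoplus_{\abs I\ge2L}\cW_I .
\]
Let $\Psi$ be the union of orthonormal bases of the summands. For $u\in\R^N$, denote by $\norm u_{0,\Psi}$ the number of $\psi\in\Psi$ with $\langle u,\psi\rangle\ne0$.

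\subsection{The estimator construction}

\begin{definition}[LASSO estimator]
On each subgrid, let
\begin{equation}\label{eq:lasso}
\widehat\mu=\argmin_{u\in\R^N}\ \frac12\norm{z-u}_2^2+L\sum_{\psi\in\Psi}\abs{\langle u,\psi\rangle}.
\end{equation}
\end{definition}

The problem separates over $\psi$, and its solution is soft thresholding at level $L$.

\begin{definition}[LASSO filter]\label{d:filter}
Let $I(k)$ be the leaf that contains $k$. Define $w(\theta_k)=w(-\theta_k)$ as the point of $[1/(n\kappa),\kappa]$ closest to
\begin{equation}\label{eq:cap}
\min\left\{e^{-\widehat\mu_k},\ \frac{e^2L}{\max_{j\in I(k)}\abs{Y(\theta_j)}^2}\right\}.
\end{equation}
At the remaining $4S$ points of $\Theta$, set $w=1/(n\kappa)$. Finally, put
\[
\widehat W(\omega)=\ave\, w(\theta)K(\omega-\theta),\qquad \widehat g_n=g_{\widehat W}.
\]
\end{definition}

By \eqref{eq:unity}, $\widehat W(\omega)$ is a convex combination of the values of $w$. So $\widehat W$ is an even trigonometric polynomial of degree less than $n$, with $1/(n\kappa)\le\widehat W\le\kappa$.

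\begin{remark}
The second term in \eqref{eq:cap} reflects an asymmetry of the loss. Overestimating $F$ on a band by a large factor costs only the logarithm of that factor, while underestimating it costs the factor itself. A peak that is too narrow to be resolved is therefore covered from above.
\end{remark}

\begin{remark}[Computation]
The construction uses Fourier sums, Gram--Schmidt orthogonalization, thresholding and one spectral factorization. By the bounds on $\widehat W$ and Bernstein's inequality, the zeros of $\widehat W$ are at distance at least $c(n\kappa)^{-2}$ from the unit circle. The coefficients of $\widehat g_n$ can thus be computed to accuracy $e^{-L}$ in time polynomial in $n$ (see \cite{Pan}). Such an error changes $(1+\cE(\widehat g_n))^{1/2}$ by at most $n\kappa e^{-L}$, and we disregard it.
\end{remark}

\section{Main results}\label{s:main}

Unless stated otherwise, in this section we assume Conditions \ref{c:order} and \ref{c:range} and the inequalities \eqref{eq:standing}.

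\subsection{Stability measure and deviation bounds}

Write each of the $2d$ numbers $\alpha_j,\beta_j$ as $re^{-i\varphi}$ with $0\le r\le1$, choosing $\varphi$ arbitrarily if $r=0$. Sums over $\varphi$ run over these $2d$ angles. Define
\[
\rho(\theta)=\sum_\varphi\frac{\Delta}{\max\{\abs{\theta-\varphi},\Delta\}} .
\]
We call $\theta$ \emph{regular} if $\abs{\theta-\varphi}\ge\Delta$ for every $\varphi$. At any other point, $\rho(\theta)\ge1$. By the bound on harmonic sums, for every $\theta_0$,
\begin{equation}\label{eq:rhosum}
\sum_{k=0}^{2N+3}\rho(\theta_0+k\Delta)\le Cd\log(N+2)\le CdL .
\end{equation}
We call a leaf $I$ \emph{flat} if $\abs{\mu_k-\mu_j}\le1$ for all $j,k\in I$. The first result says that, although $f$ may vary greatly over the circle, it is stable on most bands.

\begin{proposition}[Band-limited stability]\label{p:stab}
If $\theta$ is regular and $\abs{\omega-\theta}\le\Delta/2$, then
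\begin{equation}\label{eq:local}
\abs{\log F(\theta)-\log f(\omega)}\le14\rho(\theta).
\end{equation}
On each subgrid, at most $CdL$ leaves fail to be flat. Moreover,
\begin{equation}\label{eq:entropy}
\ave\log F-\int\log f\le CdL^3/n .
\end{equation}
\end{proposition}

\begin{definition}
Let $\cS$ be the event that, on every subgrid,
\begin{enumerate}
\item[(a)] $\abs{\langle\zeta,\psi\rangle}\le L$ for every $\psi\in\Psi$;
\item[(b)] $1\le\max_{k\in I}E_k\le L$ for every leaf $I$.
\end{enumerate}
\end{definition}

\begin{proposition}[Deviation condition]\label{p:dev}
On each subgrid, the law of $(E_1,\dots,E_N)$ is within total variation distance $n^2\kappa^2e^{-L}$ of the law of $N$ independent standard exponential variables. Furthermore, $\Prob(\cS)\ge1-(n\kappa)^{-10}$.
\end{proposition}

\subsection{Bounds for LASSO techniques}

The next two statements reduce the error of \eqref{eq:lasso} to an approximation problem, and then solve that problem uniformly over the roots.

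\begin{proposition}[Basic inequality]\label{p:basic}
On $\cS$, for every subgrid and every $u\in\R^N$,
\[
\norm{\widehat\mu-\mu}_2^2\le4L^2\norm u_{0,\Psi}+2L^2\norm{\mu-u}_1 .
\]
\end{proposition}

\begin{proposition}[Sparsity]\label{p:sparse}
For every subgrid there is $u\in\R^N$ with $\norm u_{0,\Psi}\le CdL^2$ and $\norm{\mu-u}_1\le CdL$. Consequently, on $\cS$,
\begin{equation}\label{eq:R}
\norm{\widehat\mu-\mu}_2^2\le CdL^4 .
\end{equation}
\end{proposition}

The quantity $\cE(\widehat g_n)$ is the error on an independent copy of the process. To predict the trajectory that produced $\widehat g_n$, we compare the empirical and the population norms over all filters at once. Let
\[
\by_t=(y_t,\dots,y_{t-n+1})',\qquad\Gamma=\Ex\,\by_t\by_t',\qquad\widehat\Gamma=\frac1n\sum_{t=n+1}^{2n}\by_t\by_t' .
\]

\begin{proposition}[Upper compatibility bound]\label{p:compat}
Let $\Lambda$ be the largest eigenvalue of $\Gamma^{-1/2}\widehat\Gamma\,\Gamma^{-1/2}$. Then, for all $x>0$,
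\[
\Prob(\Lambda>x)\le2n\,e^{-x/(28L)} .
\]
Condition \ref{c:order} is not needed for this statement.
\end{proposition}

\subsection{Oracle inequalities}

We can now compare the LASSO filter with the oracle that knows the model and the infinite past.

\begin{theorem}\label{th:batch}
If $n\ge dL^6$, then
\[
\Ex D(\widehat W)\le C\,\frac{dL^6}{n}\qquad\text{and}\qquad\Ex\,\cE(\widehat g_n)\le C\,\frac{dL^6}{n}.
\]
\end{theorem}

For sequential prediction, fix a horizon $T\ge2$ and a power of two $L\ge60\log(T\kappa)$. For each power of two $n\ge48L^2$ and each $t\in(n,2n]$ with $t\le T$, let $\widehat y_t$ be the prediction made by $\widehat g_n$. At earlier times, set $\widehat y_t=0$.

\begin{theorem}\label{th:online}
These predictions satisfy
\begin{equation}\label{eq:regret}
\sum_{2dL^6<t\le T}\left(\Ex(y_t-\widehat y_t)^2-\sigma^2\right)\le C\sigma^2dL^8\log T .
\end{equation}
\end{theorem}

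\begin{remark}[Kalman filtering]
Consider the stationary solution of $x_{t+1}=Ax_t+\xi_t$, $y_t=b'x_t+\nu_t$. Here $x_t\in\R^d$, $A$ has spectral radius less than one, and $\xi,\nu$ are independent Gaussian white noises. Then $f(\theta)\abs{\det(I-Ae^{i\theta})}^2$ is a nonnegative trigonometric polynomial of degree at most $d$, so Condition \ref{c:order} holds. Condition \ref{c:range} holds as soon as $\Ex\nu_t^2\ge1/\kappa$ and $\Ex y_t^2\le\kappa$. Thus \eqref{eq:regret} involves no spectral gap, no condition number of an eigenbasis, and no measure of observability or controllability.
\end{remark}

At the price of a higher power of $d$, we can cover every process of the form \eqref{eq:arma}, including those with moving average roots on the unit circle.

\begin{corollary}\label{cor:all}
Assume only Condition \ref{c:order}, together with $1/V\le\sigma^2\le\Ex y_t^2\le V$. Put $\kappa=V(2T)^{2d}$, and let $L$ be the smallest power of two with $L\ge60\log(T\kappa)$, so that $L\le C(d\log T+\log V)$. Add independent $N(0,1/\kappa)$ noise to the observations, and apply the sequential predictor to the result. Then \eqref{eq:regret} holds for the original process.
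\end{corollary}

\paragraph{Rates of convergence.} When $\kappa$ is at most a power of $n$, Theorem \ref{th:batch} gives the rate $d\log^6n/n$. Up to the logarithmic factor, no estimator does better, even on well-conditioned autoregressions.

\begin{proposition}[Lower bound]\label{p:lower}
Let $d\log(2d)\le n$. For every estimator $\widetilde g$ of a filter from $y_1,\dots,y_n$, there is a process satisfying Conditions \ref{c:order} and \ref{c:range} with $\kappa=4$ for which $\Ex\,\cE(\widetilde g)\ge c\,d/n$.
\end{proposition}

\section{Proofs}\label{s:proofs}

We shall use the elementary inequality
\begin{equation}\label{eq:chord}
\abs{1-re^{i\theta}}\ge\abs\theta/\pi\qquad\text{for all }r\ge0 .
\end{equation}
Indeed, the left side is at least $\sin\abs\theta$ if $\abs\theta\le\pi/2$, and at least $1$ otherwise. For a root $re^{-i\varphi}$, put $G(\theta)=\log(1-re^{i(\theta-\varphi)})$, where $\theta$ may be complex. Applying \eqref{eq:chord} to the reciprocal of $re^{i(\theta-\varphi)}$, we find that $G$ is analytic where $\abs{\operatorname{Re}\theta-\varphi}>0$, and that
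\begin{equation}\label{eq:Gprime}
\abs{G'(\theta)}\le\frac{\pi}{\abs{\operatorname{Re}\theta-\varphi}} .
\end{equation}
On the real line, $\log f-\log\sigma^2$ is a sum of $2d$ terms of the form $\pm2\operatorname{Re}G$.

\begin{proof}[Proof of Proposition \ref{p:stab}]
Let $\theta$ be regular and $\abs{\omega-\theta}\le\Delta/2$. Every point between $\theta$ and $\omega$ is at distance at least $\abs{\theta-\varphi}/2$ from $\varphi$. So \eqref{eq:Gprime} gives
\begin{equation}\label{eq:osc}
\abs{\log f(\omega)-\log f(\theta)}\le2\pi\rho(\theta).
\end{equation}
By \eqref{eq:taper}, the kernel $K(\theta-\cdot)$ has mass at least $1-ne^{-2L}$ within distance $\Delta/2$ of $\theta$. The rest of the circle contributes at most $n\kappa e^{-2L}\le n\kappa^2e^{-2L}f(\theta)$ to $F(\theta)$. Hence
\[
e^{-2\pi\rho(\theta)}(1-ne^{-2L})\le\frac{F(\theta)}{f(\theta)}\le e^{2\pi\rho(\theta)}+n\kappa^2e^{-2L},
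\]
and so $\abs{\log F(\theta)-\log f(\theta)}\le2\pi\rho(\theta)+1/n$. Since $\rho\ge2d\Delta/\pi\ge1/n$, this and \eqref{eq:osc} prove \eqref{eq:local}.

If $\theta_k$ and $\theta_{k+1}$ are regular, then \eqref{eq:local} at their midpoint gives
\[
\abs{\mu_{k+1}-\mu_k}\le14\left(\rho(\theta_k)+\rho(\theta_{k+1})\right).
\]
Thus a leaf $I$ that is not flat satisfies $\sum_{k\in I}\rho(\theta_k)\ge1/28$, whether or not all its points are regular. By \eqref{eq:rhosum}, there are at most $CdL$ such leaves.

Finally, for $\theta\in\Theta$, let $\bar\ell(\theta)$ be the mean of $\log f$ over $[\theta-\Delta/2,\theta+\Delta/2]$. These arcs cover the circle $S$ times, so $\ave\bar\ell=\int\log f$. At a regular point, $\log F-\bar\ell\le14\rho$. At any other point, \eqref{eq:Frange} and $f\ge1/\kappa$ give $\log F-\bar\ell\le\log(n\kappa^2)\le L\rho$. By \eqref{eq:rhosum}, $\ave\rho\le CdL/N\le CdL^2/n$, and \eqref{eq:entropy} follows.
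\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dev}]
We have
\[
\Ex\,Y(\theta)\overline{Y(\theta')}=\int H(\theta-\cdot)\,\overline{H(\theta'-\cdot)}\,f .
\]
If $\abs{\theta-\theta'}\ge\Delta$, then at each point one of the two factors obeys \eqref{eq:taper}, and the other has modulus at most $\sqrt n$. So the covariance has modulus at most $n\kappa e^{-L}$. This applies to the pairs $(\theta_k,\theta_j)$ with $k\ne j$. It also applies to all the pairs $(\theta_k,-\theta_j)$, and $Y(-\theta)=\overline{Y(\theta)}$.

It follows that the real and imaginary parts of the variables $\sqrt{2/F(\theta_k)}\,Y(\theta_k)$ form a Gaussian vector in $\R^{2N}$ with covariance $I+\Xi$, where the entries of $\Xi$ are bounded by $2n\kappa^2e^{-L}$. The Frobenius norm satisfies $\norm\Xi_F\le n^2\kappa^2e^{-L}\le1/2$. We now use
\begin{equation}\label{eq:log}
x-\log(1+x)\le x^2\qquad\text{for }\abs x\le1/2 .
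\end{equation}
It shows that the Kullback--Leibler divergence of this vector from the standard Gaussian law is at most $\norm\Xi_F^2/2$. Pinsker's inequality gives the first claim.

Suppose now that the $E_k$ are independent standard exponentials. By the Weierstrass product for the Gamma function and \eqref{eq:log},
\[
\log\Ex e^{x\zeta_k}=\sum_{j\ge1}\left(\frac xj-\log\Big(1+\frac xj\Big)\right)\le\frac{\pi^2}6x^2\qquad\text{for }\abs x\le\frac12 .
\]
For a unit vector $\psi$ we get $\Ex e^{\pm\langle\zeta,\psi\rangle/2}\le e^{\pi^2/24}\le2$. Hence (a) fails with probability at most $4Ne^{-L/2}$. Property (b) fails with probability at most $Ne^{-L}+N(1-e^{-1})^L\le2Ne^{-L/3}$.

We add the total variation error and sum over the subgrids, using $S\le n$ and $SN\le2n$. This gives
\[
\Prob(\cS^c)\le n^3\kappa^2e^{-L}+12ne^{-L/3}\le13n^3\kappa^2(n\kappa)^{-20}\le(n\kappa)^{-10}.\qedhere
\]
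\end{proof}

\begin{proof}[Proof of Proposition \ref{p:basic}]
On $\cS$ the noise in each coefficient does not exceed the threshold. Therefore
\[
\abs{\langle\widehat\mu-\mu,\psi\rangle}\le\min\{\abs{\langle\mu,\psi\rangle},2L\}.
\]
The square of the right side is at most $4L^2$. When $\langle u,\psi\rangle=0$, it is also at most $2L\abs{\langle\mu-u,\psi\rangle}$. Thus
\[
\norm{\widehat\mu-\mu}_2^2\le4L^2\norm u_{0,\Psi}+2L\norm{\mu-u}_1\max_k\sum_{\psi\in\Psi}\abs{\psi_k}.
\]
For each $k$ we have $\sum_\psi\psi_k^2=1$, and at most $L(1+\log_2(N/L))\le L^2$ of the terms are nonzero. By the Cauchy--Schwarz inequality, $\sum_\psi\abs{\psi_k}\le L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sparse}]
For a block $I$, let $\theta_I$ be the center of $\{\theta_k:k\in I\}$. Call $I$ \emph{singular} if $\abs{\theta_I-\varphi}<2\abs I\Delta$ for some $\varphi$. The centers of the blocks of a given size are spaced $\abs I\Delta$ apart. So there are at most $8d$ singular blocks of each size, and at most $CdL$ in total.

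Let $I$ be nonsingular, and fix a root. On the complex disk with center $\theta_I$ and radius $R=\abs{\theta_I-\varphi}/2\ge\abs I\Delta$, inequality \eqref{eq:Gprime} gives $\abs{G'}\le\pi/R$. Hence $\abs{G-G(\theta_I)}\le\pi$ on this disk. By Cauchy's estimates, the $j$-th Taylor coefficient of $G$ at $\theta_I$ is bounded by $\pi R^{-j}$ for $j\ge1$. For $k\in I$ we have $\abs{\theta_k-\theta_I}\le R/2$, so the Taylor polynomial of degree $L-1$ approximates $G(\theta_k)$ within $2\pi2^{-L}$.

Summing over the roots, we obtain a real polynomial $p_I$ of degree less than $L$ with
\[
\abs{\log f(\theta_k)-p_I(k)}\le8\pi d\,2^{-L},\qquad k\in I .
\]
All the points $\theta_k$ with $k\in I$ are regular. So \eqref{eq:local} yields
\begin{equation}\label{eq:approx}
\abs{\mu_k-p_I(k)}\le14\rho(\theta_k)+8\pi d\,2^{-L},\qquad k\in I .
\end{equation}

Starting from $\{1,\dots,N\}$, repeatedly halve the singular blocks that are not leaves. This ends with a partition into nonsingular blocks and singular leaves. Set $u=p_I$ on each nonsingular block $I$ of the partition, and $u=\mu$ on each singular leaf. By \eqref{eq:approx} and \eqref{eq:rhosum}, $\norm{\mu-u}_1\le CdL$.

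A block $J$ that was not halved lies inside a block of the partition. The restriction of $u$ to $J$ then belongs to $\cP_J$, so $u$ is orthogonal to $\cW_J$. Since only singular blocks were halved, $\norm u_{0,\Psi}\le L(1+CdL)$. Proposition \ref{p:basic} now gives \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compat}]
Let $X$ be the $n\times n$ matrix with rows $\by_t'\Gamma^{-1/2}$, $n<t\le2n$, so that $\norm X_{\rm op}^2=n\Lambda$. Its entries are centered and jointly Gaussian. The inequality for matrix Gaussian series \cite[Theorem 4.1.1]{Tro} states that
\[
\Prob(\norm X_{\rm op}^2>x)\le2n\,e^{-x/(2v)},\qquad v=\max\left\{\norm{\Ex X'X}_{\rm op},\norm{\Ex XX'}_{\rm op}\right\}.
\]
Since $\Ex X'X=nI$, it is enough to prove that $\norm{\Ex XX'}_{\rm op}\le14nL$.

Put $\mathbf e(\omega)=(e^{-ij\omega})_{0\le j<n}$. Then $\Gamma=\int\mathbf e\mathbf e^*f$, and $\Gamma-I/\kappa$ is positive semidefinite. For a unit vector $a\in\R^n$, let $P(\omega)=\abs{\sum_{j=1}^na_je^{ij\omega}}^2$. Then
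\begin{equation}\label{eq:col}
\Ex\norm{X'a}_2^2=\int P\,\norm{\Gamma^{-1/2}\mathbf e}_2^2\,f .
\end{equation}

Divide the circle into $n$ arcs $J$ of length $2\pi/n$, with centers $\omega_J$. On $J$, expand each $e^{-ij(\omega-\omega_J)}$ up to degree $L-1$. This shows that $\mathbf e(\omega)$ lies within distance $\sqrt n\,\pi^L/L!\le\sqrt n\,e^{-L}$ of a fixed subspace $\mathcal V_J\subset\mathbb C^n$ of dimension at most $L$. Let $\Pi$ be the orthogonal projection onto $\Gamma^{-1/2}\mathcal V_J$. For $\omega\in J$,
\[
\norm{\Gamma^{-1/2}\mathbf e(\omega)}_2^2\le\norm{\Pi\Gamma^{-1/2}\mathbf e(\omega)}_2^2+\kappa ne^{-2L}.
\]
The integral of the first term against $f$, over the whole circle, equals $\operatorname{tr}\Pi\le L$. Therefore
\[
\int\mathbf 1_J\norm{\Gamma^{-1/2}\mathbf e}_2^2f\le L+\kappa^2ne^{-2L}\le L+1 .
\]
On each arc, $\sup_JP$ is at most the mean of $P$ on $J$ plus its total variation on $J$. By the Cauchy--Schwarz inequality and Parseval's identity, $\int\abs{P'}\le2n$. Hence $\sum_J\sup_JP\le(1+4\pi)n$. So \eqref{eq:col} is at most $(1+4\pi)n(L+1)\le14nL$.
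\end{proof}

\begin{proof}[Proof of Theorem \ref{th:batch}]
Put $\Phi(x)=x-1-\log x$, and let $Q(\theta)=F(\theta)w(\theta)$ for $\theta\in\Theta$. By \eqref{eq:Frange},
\begin{equation}\label{eq:Qrange}
(n\kappa^2)^{-1}\le Q\le n\kappa^2,\qquad\text{so that}\qquad\abs{\log Q}\le L .
\end{equation}

\emph{Reduction to the grid.} Since $K$ is even, $\int f\widehat W=\ave Q$. By \eqref{eq:unity} and Jensen's inequality, $\log\widehat W(\omega)\ge\ave K(\omega-\theta)\log w(\theta)$. Integrating in $\omega$ gives $\int\log\widehat W\ge\ave\log w$. Together with \eqref{eq:entropy}, these facts yield
\begin{equation}\label{eq:grid}
D(\widehat W)\le\ave\Phi(Q)+\frac{CdL^3}n,\qquad Z(\widehat W)\le\ave(-\log Q)+\frac{CdL^3}n .
\end{equation}

\emph{The loss on one subgrid.} Write $Q_k=Q(\theta_k)$ and $F_k=F(\theta_k)$. We divide the indices into three classes. For the first two we work on $\cS$. There, if $I(k)$ is flat, property (b) gives
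\begin{equation}\label{eq:flatmax}
F_k/e\le\max_{j\in I(k)}\abs{Y(\theta_j)}^2\le eLF_k .
\end{equation}

(1) \emph{The leaf $I(k)$ is flat and $\abs{\widehat\mu_k-\mu_k}\le1$.} By \eqref{eq:flatmax}, the second term in \eqref{eq:cap} is at least $e/F_k\ge e^{-\widehat\mu_k}$, so the minimum equals $e^{-\widehat\mu_k}$. The interval $[1/(n\kappa),\kappa]$ contains $1/F_k$, and projecting onto it can only move this value towards $1/F_k$. Hence $\abs{\log Q_k}\le\abs{\widehat\mu_k-\mu_k}\le1$, and $\Phi(Q_k)\le(\widehat\mu_k-\mu_k)^2$. By \eqref{eq:R}, this class contributes at most $CdL^4$ to $\sum_k\Phi(Q_k)$.

(2) \emph{The leaf $I(k)$ is flat and $\abs{\widehat\mu_k-\mu_k}>1$.} By \eqref{eq:R}, there are at most $CdL^4$ such indices. By \eqref{eq:flatmax} and $1/(n\kappa)\le1/F_k$, we have $Q_k\le e^3L$. With \eqref{eq:Qrange}, this gives $\Phi(Q_k)\le CL$. This class contributes at most $CdL^5$.

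(3) \emph{The leaf $I(k)$ is not flat.} These indices form a deterministic set, which has at most $CdL^2$ elements by Proposition \ref{p:stab}. Keeping only the term $j=k$ in \eqref{eq:cap}, we get
\[
Q_k\le1+\min\{e^2L/E_k,\ n\kappa^2\}.
\]
For a standard exponential variable $E$ and numbers $a,b\ge1$,
\[
\Ex\min\{a/E,b\}\le\int_0^b\min\{1,a/x\}\,dx\le a(1+\log b).
\]
By Proposition \ref{p:dev}, it follows that $\Ex Q_k\le CL^2+n^3\kappa^4e^{-L}\le CL^2$. Since $\Phi(Q_k)\le Q_k+L$, the expected contribution of this class is at most $CdL^4$.

\emph{Conclusion.} The function $Q$ is even. The points of $\Theta$ outside the subgrids and their reflections form a fraction at most $2/N$ of $\Theta$. At these points $Q\le1$, and so $\Phi(Q)\le L$. Collecting the bounds in \eqref{eq:grid}, and using $N>n/(48L)$, we obtain
\begin{equation}\label{eq:DS}
\Ex\left[D(\widehat W)\mathbf 1_{\cS}\right]\le CdL^6/n .
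\end{equation}
On $\cS$ we have $-\log Q\le1$ in class (1). The other points form a fraction at most $CdL^4/N$ of $\Theta$, and there $-\log Q\le L$. As $n\ge dL^6$, this gives $Z(\widehat W)\le1+CdL^6/n\le C$ on $\cS$. By \eqref{eq:DtoE}, $\cE(\widehat g_n)\le CD(\widehat W)$ on $\cS$.

Finally, we always have $\int f\widehat W\le\kappa^2$ and $Z(\widehat W)\le\log(n\kappa^2)$. Hence
\begin{equation}\label{eq:crude}
D(\widehat W)\le2n\kappa^2,\qquad\cE(\widehat g_n)\le n\kappa^4 .
\end{equation}
By Proposition \ref{p:dev}, the event $\cS^c$ adds at most $1/n$ to either expectation. Together with \eqref{eq:DS}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:online}]
Every $t$ in the sum belongs to an interval $(n,2n]$, where $n$ is a power of two with $dL^6\le n<T$. For such an $n$, \eqref{eq:standing} holds. By \eqref{eq:pyth} the summands are nonnegative, so we may complete the last interval. It suffices to bound the contribution of each interval by $C\sigma^2dL^8$.

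We identify filters of degree less than $n$ with their coefficient vectors. Then $y_t-\widehat y_t=\widehat g_n'\by_t$. Let $g^\circ$ minimize $\cE$ over these filters, and put $u=\widehat g_n-g^\circ$. The filters form an affine space, and $g'\Gamma g=\sigma^2(1+\cE(g))$. Thus
\[
u'\Gamma u=\sigma^2\left(\cE(\widehat g_n)-\cE(g^\circ)\right)\le\sigma^2\cE(\widehat g_n).
\]
Since $g^\circ$ is deterministic, \eqref{eq:pyth} gives
\[
\Ex\left((g^\circ)'\by_t-\varepsilon_t\right)^2=\sigma^2\cE(g^\circ)\le\sigma^2\,\Ex\,\cE(\widehat g_n).
\]
Moreover, $\sum_{t=n+1}^{2n}(u'\by_t)^2\le n\Lambda\,u'\Gamma u$ on every trajectory. Applying \eqref{eq:pyth} to $\widehat y_t$, we conclude that
\[
\sum_{t=n+1}^{2n}\left(\Ex(y_t-\widehat y_t)^2-\sigma^2\right)\le2n\sigma^2\,\Ex\left[(\Lambda+1)\,\cE(\widehat g_n)\right].
\]
Proposition \ref{p:compat} implies $\Ex(\Lambda-28L^2)_+\le56nLe^{-L}$. By \eqref{eq:crude} and Theorem \ref{th:batch},
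\[
\Ex\left[(\Lambda+1)\,\cE(\widehat g_n)\right]\le29L^2\,\Ex\,\cE(\widehat g_n)+56n^2\kappa^4Le^{-L}\le CdL^8/n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We may assume $d\le T$, since otherwise the sum is empty. The perturbed process $\widetilde y$ has spectral density $f+1/\kappa$, which satisfies Condition \ref{c:range}. By the Fej\'er--Riesz theorem, it also satisfies Condition \ref{c:order} with the same $d$. Let $\widetilde\sigma^2$ be its innovation variance.

Since $\sigma^2\ge1/V$ and $\abs{1-\alpha_je^{i\theta}}\le2$, we have
\[
1+\frac1{\kappa f(\theta)}\le1+\prod_{j=1}^d\frac{T^{-2}}{\abs{1-\beta_je^{i\theta}}^2}\le\prod_{j=1}^d\left(1+\frac{T^{-2}}{\abs{1-\beta_je^{i\theta}}^2}\right).
\]
We now use \eqref{eq:chord} and the identity $\int_\R\log(1+a^2/x^2)\,dx=2\pi a$, for $a>0$. They give $\log(\widetilde\sigma^2/\sigma^2)\le\pi d/T$. Hence $\widetilde\sigma^2\le C\sigma^2$ and $T(\widetilde\sigma^2-\sigma^2)\le Cd\sigma^2$.

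The noise added at time $t$ is independent of $(y_t,\widehat y_t)$, so $\Ex(y_t-\widehat y_t)^2\le\Ex(\widetilde y_t-\widehat y_t)^2$. The claim follows from Theorem \ref{th:online} applied to $\widetilde y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
By the inequalities of Hoeffding and Bernstein, at least half of the vectors $\eta\in\{\pm1\}^d$ satisfy
\[
\sup_{\abs z\le1}\Big|\sum_{j=1}^d\eta_jz^j\Big|\le C\sqrt{d\log(2d)} .
\]
Choose greedily among them, starting from an opposite pair. This gives $M\ge\max\{2,e^{9d/32}/2\}$ vectors at mutual Hamming distances at least $d/8$. In particular, $\log M\ge cd$.

Let $\tau=c_0/\sqrt n$, where $c_0$ is a small absolute constant. Put $a_\eta(z)=1+\tau\sum_j\eta_jz^j$ and $f_\eta=\abs{a_\eta}^{-2}$. Then $\abs{a_\eta-1}\le1/2$ on the closed unit disk. So $4/9\le f_\eta\le4$, and both conditions hold with $\sigma^2=1$ and $\kappa=4$. Under $f_\eta$, every filter $g$ satisfies
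\[
\cE(g)=\int\abs{g/a_\eta-1}^2\ge\frac49\int\abs{g-a_\eta}^2 .
\]
The polynomials $a_\eta$ and the constant $1$ are at mutual squared distances at least $\tau^2d/2$.

The covariance matrix $\Gamma_\eta$ of $(y_1,\dots,y_n)$ has its eigenvalues in $[4/9,4]$. Thus the Kullback--Leibler divergence of the sample from standard white noise is at most
\[
C\norm{\Gamma_\eta-I}_F^2\le Cn\int(f_\eta-1)^2\le Cnd\tau^2=Cc_0^2d .
\]
For $c_0$ small enough, this is at most $(\log M)/16$. Fano's inequality, in the form of \cite[Theorem 2.5]{Tsy}, now applies to these $M+1$ models. Under one of them, $\cE(\widetilde g)\ge c\tau^2d$ with probability at least $c$.
\end{proof}

\end{document}
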